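# Optimal Almost Sure Invariance Principle for Inhomogeneous Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Komlós–Major–Tusnády approximation for bounded additive functionals of inhomogeneous Markov chains, with optimal dependence on Dobrushin's ergodic coefficient, and deduce the sharp condition for the law of the iterated logarithm in Dobrushin's theorem.

## 1. Introduction

This paper establishes the almost sure counterpart of Dobrushin's central limit theorem. Let $(X_k)$ be a Markov chain whose transition kernels depend on time. Let $S_n=\sum_{k\le n}f_k(X_k)$ be a centered additive functional with variance $\sigma_n^2$, and let $\alpha_n^*$ be the smallest ergodic coefficient of the first $n$ kernels. Suppose for the moment that the $f_k$ are uniformly bounded, with variances bounded below. Dobrushin [5] proved that $S_n/\sigma_n$ is asymptotically normal when $n(\alpha_n^*)^3\to\infty$, and an example going back to Bernstein shows that this condition is sharp. We determine when the law of the iterated logarithm (LIL) holds in this setting. We also find the best error in the almost sure invariance principle (ASIP), that is, in the approximation of $S_n$ by $W(\sigma_n^2)$ for a Brownian motion $W$.

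The distributional theory of such chains is well developed. Sethuraman and Varadhan [20] gave a martingale proof of Dobrushin's theorem, Gudynas [8] proved a weak invariance principle, and Peligrad [17] treated the maximal correlation coefficient. Large deviation estimates of Cramér type are in [19], and local limit theorems are in [6, 10].

Less is known about strong approximation. For i.i.d. bounded variables, Komlós, Major and Tusnády [13] obtained the optimal error $O(\log n)$, and Sakhanenko [18] removed the assumption of identical distribution. Merlevède and Rio [16] reached $O(\log n)$ for stationary geometrically ergodic chains. Optimal polynomial rates for functions of i.i.d. sequences were found by Berkes, Liu and Wu [1]; see [2] for non-stationary versions. For general inhomogeneous chains, the best result we know is due to Hafouta [9]. It gives the error $o(\sigma_n^{1/2+\epsilon})$ for uniformly contracting chains. We know of no ASIP covering Dobrushin's range $\alpha_n^*\to0$.

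We obtain the error $O(\log n/\alpha_n^*)$, and we prove the LIL when
$$n(\alpha_n^*)^3/\log\log n\to\infty .$$
Both statements are sharp. For uniformly contracting chains the error is $O(\log\sigma_n)$, however slowly the variance diverges. All of this follows from one inequality with an absolute constant, Theorem 1.

A martingale embedding loses accuracy because the conditional variances fluctuate, so we keep track of these fluctuations exactly. As in [1], we first condition on a skeleton and apply Sakhanenko's theorem to conditionally independent blocks. We then replace the blocks by rare large jumps with the same conditional mean and variance, and set aside half of the variance as independent Gaussian noise. Because the jumps are rare, their joint generating function is the exponential of a signed measure with a small negative part. The Gaussian noise is used to cancel this negative part, and a process with independent increments remains. Signed compound Poisson measures and factorizations of characteristic functions are known tools for the law of a single sum [4, 11, 14]. Here they are applied to the whole path.

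## 2. Preliminaries and statement of the main results

### 2.1. Preliminaries

Let $(X_k)_{k\ge0}$ be a Markov chain, where $X_k$ takes values in a standard Borel space $E_k$. Denote by $P_{a,b}$ the transition kernel from time $a$ to time $b$. For $x\in E_a$, the symbols $\mathbb P_x$ and $\mathbb E_x$ refer to the chain started from $x$ at time $a$. Put
$$\delta_{a,b}=\sup_{x,x',A}|P_{a,b}(x,A)-P_{a,b}(x',A)|,\qquad \alpha_k=1-\delta_{k-1,k},\qquad \alpha_n^*=\min_{k\le n}\alpha_k .$$
We use three standard facts:

- $\delta_{a,c}\le\delta_{a,b}\delta_{b,c}$;
- $\operatorname{osc}(P_{a,b}g)\le\delta_{a,b}\operatorname{osc}g$, where $\operatorname{osc}g=\sup g-\inf g$;
- on signed measures of mass zero, $P_{a,b}$ has norm at most $\delta_{a,b}$ in total variation.

Let $f_k\colon E_k\to\mathbb R$ be bounded and measurable, with $\mathbb Ef_k(X_k)=0$. Set
$$S_{a,b}=\sum_{a<k\le b}f_k(X_k),\qquad \sigma_{a,b}^2=\mathbb ES_{a,b}^2,\qquad S_n=S_{0,n},\qquad\sigma_n=\sigma_{0,n}.$$
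Given $L>0$, we call $(X_k,f_k)$ *$L$-admissible up to time $n$* if there are numbers $c_1,\dots,c_n$ such that:

**(H1)** $\operatorname{osc}f_k\le c_k\le L$ for $1\le k\le n$;

**(H2)** $\delta_{a,b}\le2\exp\big(-(c_{a+1}+\dots+c_b)/L\big)$ for $0\le a<b\le n$.

Thus $L$ measures how far the sum can move before the chain forgets its past. Neither condition involves the initial law.

### 2.2. Example 1: Dobrushin's chains

Suppose that every $\alpha_k$ is positive. Since $\delta_{a,b}\le\exp(-\alpha_{a+1}-\dots-\alpha_b)$, the hypotheses hold with $c_k=\operatorname{osc}f_k$ and any $L\ge\max_{k\le n}c_k/\alpha_k$. If $|f_k|\le M$, we may take $L=2M/\alpha_n^*$.

### 2.3. Example 2: Chains with a bounded mixing time

If $|f_k|\le M$ and $\delta_{a,a+m}\le1/2$ for all $a$, the hypotheses hold with $c_k=2M$ and $L=3Mm$. The chain of pairs $(X_{k-1},X_k)$ has the same property with $m+1$ in place of $m$. Hence functionals $f_k(X_{k-1},X_k)$ of the uniformly elliptic chains of [6] are covered.

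### 2.4. Further properties of admissible chains

The next estimates rest on the bounded corrector of the martingale decomposition in [20].

**Lemma 1.** *Assume (H1) and (H2) with $L=1$. Let $0\le a\le b\le c\le n$, let $x\in E_a$, and let $g$ be a bounded measurable function on $E_b$. Then:*

1. $|\mathbb E_xS_{a,b}|\le2$;
2. $|\mathbb E_xS_{a,b}^2-\sigma_{a,b}^2|\le20$ *and* $\delta_{a,b}\le2\exp(-\sigma_{a,b}^2/5)$;
3. $|\mathbb E_x[S_{a,b}\,g(X_b)]|\le13\sup|g|$;
4. $|\sigma_{a,c}^2-\sigma_{a,b}^2-\sigma_{b,c}^2|\le52$.

*Proof.* Note that $|f_j|\le c_j\le1$. Comparison with $\int_0^\infty e^{-t}dt$ gives
$$\sum_{a<j\le n}c_j\delta_{a,j}\le2,\qquad\sum_{1\le j\le b}c_j\delta_{j,b}\le2e.\tag{1}$$
For $y\in E_j$ put $g_j(y)=\mathbb E_yS_{j,b}$. By (1), $\operatorname{osc}g_j\le2$. Since $\mathbb Eg_j(X_j)=0$, we get $|g_j|\le2$, which is part 1.

Next, $\mathbb E_xS_{a,b}^2=\sum_{a<j\le b}P_{a,j}q_j(x)$, where $q_j=f_j(f_j+2g_j)$ satisfies $|q_j|\le5c_j$. This function of $x$ has mean $\sigma_{a,b}^2$ and, by (1), oscillation at most $20$. Also $\sigma_{a,b}^2\le5\sum_{a<j\le b}c_j$, so part 2 follows from (H2).

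For part 3, put $\bar g=\mathbb E_xg(X_b)$ and write
$$\mathbb E_x[S_{a,b}\,g(X_b)]=\bar g\,\mathbb E_xS_{a,b}+\sum_{a<j\le b}\mathbb E_x\big[f_j(X_j)\big(P_{j,b}g(X_j)-\bar g\big)\big].$$
By (1), the absolute value is at most $(2+4e)\sup|g|$. Taking $g(y)=\mathbb E_yS_{b,c}$ gives $|\mathbb E[S_{a,b}S_{b,c}]|\le26$, and part 4 follows. ∎

### 2.5. Statement of the main results

**Theorem 1.** *There is an absolute constant $K$ with the following property. If $(X_k,f_k)$ is $L$-admissible up to time $n$, then on an extension of the probability space there is a standard Brownian motion $W$ such that*
$$\mathbb E\exp\Big(\frac1{KL}\max_{k\le n}|S_k-W(\sigma_k^2)|\Big)\le2+\frac{\sigma_n}L .$$

**Theorem 2.** *Let $(L_n)$ be nondecreasing. Suppose that $(X_k,f_k)$ is $L_n$-admissible up to time $n$ for every $n$, and that $\sigma_n\to\infty$.*

*(i) On an extension of the probability space there is a standard Brownian motion $W$ such that, almost surely,*
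$$S_n-W(\sigma_n^2)=O\big(L_n\log(2+\sigma_n/L_n)+L_n\log\log(16+L_n)\big).$$

*(ii) If $L_n=o(\sigma_n/\sqrt{\log\log\sigma_n})$, then*
$$\limsup_{n\to\infty}\frac{S_n}{\sigma_n\sqrt{2\log\log\sigma_n}}=1\quad\text{a.s.}\tag{2}$$

**Corollary 1.** *Suppose that the $f_k$ are uniformly bounded and $\inf_k\operatorname{Var}f_k(X_k)>0$. If $n\alpha_n^*\to\infty$, the ASIP holds with error $O(\log n/\alpha_n^*)$. If $n(\alpha_n^*)^3/\log\log n\to\infty$, then (2) holds.*

**Theorem 3.** *Both parts of Corollary 1 are sharp for chains on $\{-1,1\}$ with uniform marginals and $f_k(x)=x$.*

*(i) For each $a\in(0,1)$ there is such a chain with $\alpha_n^*=n^{-a}$ for which every coupling with a Brownian motion satisfies*
$$\limsup_{n\to\infty}\frac{|S_n-W(\sigma_n^2)|}{n^a\log n}>0\quad\text{a.s.}$$

*(ii) For each $A>0$ there is such a chain with $\liminf n(\alpha_n^*)^3/\log\log n\ge A$ for which the upper limit in (2) is almost surely smaller than $1$.*

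**Remark 1.** For independent variables, Theorem 1 is the bounded case of Sakhanenko's theorem, up to constants, and Theorem 2(ii) is Kolmogorov's LIL [12]. For triangular arrays with $L/\sigma_n\to0$, Theorem 1 gives Dobrushin's theorem together with its functional form. Our results do not contain all of [9] and [16]: the first allows vector-valued functionals, and the second allows homogeneous chains that are not uniformly ergodic.

## 3. Signed Poisson construction

In Sections 3 and 4 we fix $n$ and rescale so that $L=1$. Let $R$ be a large absolute constant, and put $V=R^{3/2}$. Constants written $C$ or implied by $O(\cdot)$ are absolute and independent of $R$. Constants written $K$ may depend on $R$ only. Both may change from line to line.

Let $t_0=0$, and let $t_k$ be the first $t\in(t_{k-1},n]$ with $\sigma^2_{t_{k-1},t}\ge V$. This defines $t_1,\dots,t_N$ for some $N\ge0$, and we set $t_{N+1}=n$. By Lemma 1,
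$$V\le\sigma^2_{t_{k-1},t_k}\le V+53,\qquad\delta_{t_{k-1},t_k}\le\tfrac1{10}\quad(k\le N),\qquad N\le\sigma_n^2.\tag{3}$$
Write
$$Y_k=X_{t_k},\qquad\xi_k=S_{t_{k-1},t_k},\qquad\xi_k^*=\max_{t_{k-1}\le j\le t_k}|S_{t_{k-1},j}|.$$
In statements about the $k$-th block, $x$ is an arbitrary point of $E_{t_{k-1}}$.

**Lemma 2.** *For $k\le N+1$ we have $\mathbb E_x\exp\big(\xi_k^*/(C\sqrt V)\big)\le2$.*

*Proof.* Let $t_{k-1}\le i\le t_k$ and $y\in E_i$. Lemma 1 gives $\mathbb E_yS_{i,t_k}^2\le2V$, so $\mathbb P_y(|S_{i,t_k}|>3\sqrt V)\le1/4$. Stopping when $|S_{i,j}|$ first exceeds $6\sqrt V$, we obtain
$$\tfrac34\,\mathbb P_y\Big(\max_{i\le j\le t_k}|S_{i,j}|>6\sqrt V\Big)\le\mathbb P_y\big(|S_{i,t_k}|>3\sqrt V\big)\le\tfrac14 .$$
Each summand has absolute value at most $1$. The strong Markov property therefore gives $\mathbb P_x(\xi_k^*>7r\sqrt V)\le3^{-r}$ for all integers $r\ge1$. ∎

For $k\le N$ let $\zeta_k=\xi_k\mathbf 1_{\{|\xi_k|>R\}}$. Fix a version of the conditional law of $\xi_k$ given $(Y_k,\zeta_k)$ under $\mathbb P_x$, depending measurably on $x$. We choose it supported in $[-R,R]$ when $\zeta_k=0$, and equal to the point mass at $\zeta_k$ otherwise. Let $m_k$ and $v_k$ be its mean and variance at $x=Y_{k-1}$.

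Let $\mathcal G$ be the $\sigma$-algebra generated by $Y_0,\dots,Y_N$ and $\zeta_1,\dots,\zeta_N$. By the Markov property, $\xi_1,\dots,\xi_N$ are independent given $\mathcal G$, with the laws just chosen. In particular $|\xi_k-m_k|\le2R$ and $v_k\le R^2$.

Define
$$\lambda_k^\pm=\frac{v_k-V/2}{2R^2}\pm\frac{m_k}{2R},\qquad\rho_k=|\lambda_k^+|+|\lambda_k^-|.$$
Poisson jumps of size $\pm R$ with intensities $\lambda_k^\pm$ would have mean $m_k$ and variance $v_k-V/2$. These intensities can be negative, but they are positive on average.

**Lemma 3.** *Uniformly in $k\le N$ and $x$,*
$$\mathbb E_x\lambda_k^\pm=\tfrac14R^{-1/2}+O(R^{-1}),\qquad\mathbb E_x\big[\rho_k^2e^{4\rho_k}\big]=O(R^{-1}).$$
*Consequently $\mathbb E_xe^{-4\lambda_k^\pm}\le1-\frac12R^{-1/2}$.*

*Proof.* Since $\sqrt V=R^{3/4}$, Lemma 2 gives
$$\mathbb E_x\big[\xi_k^2e^{8|\xi_k|/R};\,|\xi_k|>R\big]=O(1).\tag{4}$$
Under $\mathbb P_x$ we have $m_k=g(Y_k)$ on $\{|\xi_k|\le R\}$ for a function with $|g|\le R$, and $m_k=\xi_k$ elsewhere. By part 3 of Lemma 1 and (4),
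$$\mathbb E_xm_k^2=\mathbb E_x[m_k\xi_k]\le\mathbb E_x[g(Y_k)\xi_k]+2\,\mathbb E_x[\xi_k^2;\,|\xi_k|>R]=O(R).$$
Hence $\mathbb E_xv_k=\mathbb E_x\xi_k^2-\mathbb E_xm_k^2=V+O(R)$. Together with $|\mathbb E_xm_k|\le2$, this proves the first estimate.

On $\{|\xi_k|\le R\}$ we have $\rho_k\le3$. Moreover $\mathbb E_xv_k^2\le\mathbb E_x\xi_k^4=O(V^2)$, so
$$\mathbb E_x\rho_k^2=O\big(V^2R^{-4}+R^{-2}\mathbb E_xm_k^2\big)=O(R^{-1}).$$
On $\{|\xi_k|>R\}$ we have $\rho_k\le2|\xi_k|/R$, and (4) applies. This proves the second estimate. The last assertion follows from $e^{-4\lambda}\le1-4\lambda+8\lambda^2e^{4|\lambda|}$. ∎

We identify a finite signed measure $a$ on $\mathbb Z^N$ with the Laurent series $\sum_pa(p)z^p$, so that convolution becomes multiplication. Put
$$F_k=\exp\big(\lambda_k^+(z_k-1)+\lambda_k^-(z_k^{-1}-1)\big),\qquad Z_k=\mathbb E[F_1\cdots F_k].$$
For $p\ne0$, let $i(p)$ be the index of the first nonzero coordinate, and let $|p|=\sum_i|p_i|$. Let $\mathcal A_k$ be the space of series in $z_1,\dots,z_k$ with finite norm
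$$\|a\|_k=\sum_p|a(p)|\,w_k(p),\qquad w_k(0)=1,\qquad w_k(p)=e^{|p|}2^{k-i(p)}\quad(p\neq0).$$
Since $w_k(p+p')\le w_k(p)w_k(p')$, this is a commutative Banach algebra. We have $\|a\|_k\le2\|a\|_{k-1}$ for $a\in\mathcal A_{k-1}$, and $\|z_k^{\pm1}-1\|_k<4$.

**Proposition 1.** *There are $\nu_k\in\mathcal A_k$ of total mass zero such that, for $k\le N$,*
$$Z_k=\exp(\nu_1+\dots+\nu_k)$$
*and*
$$\big\|\nu_k-\mathbb E\lambda_k^+\,(z_k-1)-\mathbb E\lambda_k^-\,(z_k^{-1}-1)\big\|_k=O(R^{-1}).\tag{5}$$

*Proof.* The exponential series gives
$$\|F_k-1-\lambda_k^+(z_k-1)-\lambda_k^-(z_k^{-1}-1)\|_k\le8\rho_k^2e^{4\rho_k}.\tag{6}$$
By Lemma 3, $\mathbb E_x\|F_k-1\|_k\le\theta:=CR^{-1/2}$. We may assume $\theta\le1/20$.

An $\mathcal A_k$-valued measure $\Gamma$ is a family $(\Gamma^p)_p$ of signed measures. We give it the norm $\|\Gamma\|_k=\sum_pw_k(p)\|\Gamma^p\|_{TV}$, where $\|\cdot\|_{TV}$ is the mass of the variation. Let $\pi_k$ be the law of $Y_k$, and put
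$$\Gamma_k(A)=\mathbb E[F_1\cdots F_k;\,Y_k\in A],\qquad Q_k=P_{t_{k-1},t_k},\qquad H_k(x,A)=\mathbb E_x[F_k-1;\,Y_k\in A].$$
The Markov property gives $\Gamma_k=\Gamma_{k-1}(Q_k+H_k)$. Also $\|\Gamma H_k\|_k\le\theta\|\Gamma\|_k$ for every $\Gamma$.

We prove by induction that
$$\Gamma_k=Z_k(\pi_k+D_k),\qquad D_k(E_{t_k})=0,\qquad\|D_k\|_k\le6\theta.$$
This holds for $k=0$ with $D_0=0$. Assume it for $k-1$, and set
$$\Theta=(\pi_{k-1}+D_{k-1})H_k,\qquad h_k=\Theta(E_{t_k}).$$
Then $\|h_k\|_k\le\|\Theta\|_k\le(1+12\theta)\theta\le2\theta$, and
$$\Gamma_k=Z_{k-1}(\pi_k+D_{k-1}Q_k+\Theta),\qquad Z_k=Z_{k-1}(1+h_k).$$
We can therefore take
$$D_k=(1+h_k)^{-1}(D_{k-1}Q_k+\Theta-h_k\pi_k).$$
Every component of $D_{k-1}$ has mass zero, so (3) gives $\|D_{k-1}Q_k\|_k\le1.2\,\theta$. Thus $\|D_k\|_k\le5.2\,\theta/(1-2\theta)\le6\theta$, which completes the induction.

Define $\nu_k=\log(1+h_k)$ by its power series. Since $F_k=1$ at $z=(1,\dots,1)$, both $h_k$ and $\nu_k$ vanish there. Finally,
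$$\|\nu_k-h_k\|_k=O(\theta^2),\qquad\|h_k-\mathbb E(F_k-1)\|_k\le12\theta^2.$$
So (5) follows from (6) and Lemma 3. ∎

Let $\nu_k^+$ and $\nu_k^-$ be the positive and negative parts of $\nu_k$ on $\mathbb Z^N\setminus\{0\}$. By Lemma 3, $0<\mathbb E\lambda_k^\pm=O(R^{-1/2})$. Hence (5) gives
$$\|\nu_k^-\|_k=O(R^{-1}),\qquad\|\nu_k^\pm\|_k\le1.\tag{7}$$
Let $\Pi_k^\pm$ be independent compound Poisson vectors in $\mathbb Z^N$ with Lévy measures $\nu_k^\pm$, and let $\Pi^\pm=\sum_k\Pi_k^\pm$. Since $\nu_k=\sum_{p\ne0}\nu_k(p)(z^p-1)$, Proposition 1 yields the identity
$$Z_N*\operatorname{Law}(\Pi^-)=\operatorname{Law}(\Pi^+).\tag{8}$$
Let $T_k^\pm$ be $R$ times the sum of the coordinates of $\Pi_k^\pm$.

**Lemma 4.** *For $k\le N$ we have $\mathbb Ee^{|T_k^\pm|/R}\le e$ and $\operatorname{Var}T_k^-\le V/4$. Furthermore,*
$$\mathbb E\exp\Big|\sum_{i\le k}\big(\Pi^\pm(i)-T_i^\pm/R\big)\Big|\le e,\tag{9}$$
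$$\mathbb ET_k^+=\mathbb ET_k^-,\qquad\sum_{i\le k}\big(\operatorname{Var}T_i^+-\operatorname{Var}T_i^-\big)=\sigma_{t_k}^2-kV/2.\tag{10}$$

*Proof.* The first bound follows from (7) and the exponential formula for Poisson sums. Next,
$$\operatorname{Var}T_k^-\le R^2\sum_p|p|^2\nu_k^-(p)=O(R),$$
which is at most $V/4$ for large $R$.

The sum in (9) equals $\sum_{j>k}\sum_{i\le k}\Pi_j^\pm(i)$. A jump $p$ of $\Pi_j^\pm$ contributes to it only if $i(p)\le k$, and then by at most $|p|$. For such $p$ we have $e^{|p|}\le2^{k-j}w_j(p)$. The expectation in (9) is therefore at most $\exp(\sum_{j>k}2^{k-j})\le e$.

For (10), substitute $z_i=e^{uR}$ for all $i$, with $u$ complex and $|u|<1/R$. This is a character of $\mathcal A_k$. The image of $F_1\cdots F_k$ is analytic in $u$ and is dominated by the integrable variable $\prod_{i\le k}e^{4\rho_i}$. We may thus expand under the expectation. Since $\mathbb Em_i=0$, the image of $Z_k$ is
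$$1+\frac{u^2}2\,\mathbb E\Big[\Big(\sum_{i\le k}m_i\Big)^2+\sum_{i\le k}(v_i-V/2)\Big]+o(u^2)=1+\frac{u^2}2\big(\sigma_{t_k}^2-kV/2\big)+o(u^2).$$
The last equality uses conditional independence given $\mathcal G$. The image of $\nu_i$ is
$$u(\mathbb ET_i^+-\mathbb ET_i^-)+\tfrac12u^2(\operatorname{Var}T_i^+-\operatorname{Var}T_i^-)+o(u^2).$$
Comparing coefficients in $Z_k=\exp(\nu_1+\dots+\nu_k)$ for each $k$ gives (10). ∎

The value of $R$ is fixed from now on.

## 4. Sakhanenko's theorem and consequences

We use the following result; see also the survey [23].

**Theorem 4** (Sakhanenko [18]). *There is an absolute constant $c>0$ with the following property. Let $\tau>0$, and let $\eta_1,\dots,\eta_r$ be independent centered variables with*
$$\mathbb E\big[|\eta_i|^3e^{|\eta_i|/\tau}\big]\le\tau\,\mathbb E\eta_i^2<\infty.$$
*They can be coupled with independent centered Gaussian variables $\eta_i'$ of the same variances so that*
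$$\mathbb E\exp\Big(\frac c\tau\max_{k\le r}\Big|\sum_{i\le k}(\eta_i-\eta_i')\Big|\Big)\le1+\frac1\tau\Big(\sum_i\mathbb E\eta_i^2\Big)^{1/2}.$$

The hypothesis holds with $\tau=K$ for three kinds of centered variables:

- those bounded by $2R$;
- those of the form $\pm R(P-\lambda)$, where $P$ is Poisson with mean $\lambda\le1$, because $\mathbb E[|P-\lambda|^3e^{|P-\lambda|}]\le C\lambda$;
- those with variance at least $1$ and $\mathbb Ee^{|\eta|/R}\le K$.

Fix an integer $\ell\ge1$, and let $J=\lfloor N/\ell\rfloor$. For a sequence $a=(a_1,\dots,a_N)$ write
$$[a]=\Big(\sum_{k\le j\ell}a_k\Big)_{1\le j\le J}\in\mathbb R^J.$$
Call a quantity *negligible* if it is at most $K(N+1)e^{-\ell/K}$. Write $U\approx U'$ if these random vectors can be coupled so that $\mathbb P(|U-U'|_\infty>K\ell)$ is negligible. By gluing couplings, this relation is transitive up to a change of $K$. It is preserved when an independent vector is added to both sides.

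Let $A^r$ denote the closed $r$-neighborhood of $A$ in the supremum norm. By Strassen's theorem [21], a coupling with $\mathbb P(|U-U'|_\infty>r)\le\epsilon$ exists if and only if
$$\mathbb P(U\in A)\le\mathbb P(U'\in A^r)+\epsilon\quad\text{for every closed }A.\tag{11}$$
In this form, bounds for conditional laws can be integrated.

For $1\le j\le J$ put
$$\Lambda_j^\pm=\sum_{(j-1)\ell<k\le j\ell}\lambda_k^\pm,$$
and let $\Omega_0$ be the event that all $\Lambda_j^\pm$ are nonnegative. Define a random vector $U\in\mathbb R^J$, with $U_0=0$, as follows. Given $\mathcal G$, its increments are independent, and $(U_j-U_{j-1})/R$ is the difference of independent Poisson variables with means $\max(\Lambda_j^+,0)$ and $\max(\Lambda_j^-,0)$. We take the vectors $\Pi_k^\pm$ independent of $U$.

**Lemma 5.** *The probability $\mathbb P(\Omega_0^c)$ is negligible, and $U+[R\Pi^-]\approx[R\Pi^+]$.*

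*Proof.* Put $b_j=e^{-4\Lambda_j^+}+e^{-4\Lambda_j^-}$. By Lemma 3 and the Markov property, the conditional expectation of $b_j$ given the chain up to time $t_{(j-1)\ell}$ is at most
$$\beta=2\big(1-\tfrac12R^{-1/2}\big)^\ell.$$
The number $J\beta$ is negligible. We may assume $J\beta\le1$, since otherwise both claims are trivial. Call $j$ *bad* if $\min(\Lambda_j^+,\Lambda_j^-)<0$. Then $b_j\ge1$, and hence $\mathbb P(\Omega_0^c)\le J\beta$.

Push the signed measure $F_1\cdots F_N$ forward under $p\mapsto[Rp]$. This operation respects convolution, and on $\Omega_0$ the result is the conditional law of $U$. The total variation of $\exp(\Lambda(z-1))$ is $e^{2\max(-\Lambda,0)}$. So on $\Omega_0^c$ the result has total variation at most
$$\prod_{j\text{ bad}}b_j\le\prod_{j\le J}(1+b_j)-1,$$
and the right side is at least $1$ there. It follows that the image of $Z_N$ and the law of $U$ differ in total variation by at most
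$$2\,\mathbb E\Big[\prod_{j\le J}(1+b_j)-1\Big]\le2\big((1+\beta)^J-1\big)\le4J\beta.$$
Now convolve with the law of $[R\Pi^-]$ and use (8). The two vectors in the statement can be coupled to be equal outside an event of negligible probability. ∎

**Lemma 6.** *Let $G_1,\dots,G_N$ be independent centered Gaussian variables of variance $V/2$, independent of $(\mathcal G,U)$. Then $[\xi]\approx U+[G]$.*

*Proof.* Condition on $\mathcal G$, and suppose that $\Omega_0$ occurs. Let $\gamma_{\mathcal G}$ be the Gaussian law on $\mathbb R^J$ with independent increments, mean vector $[m]$ and vector of variances $[v]$. Theorem 4, applied to the bounded variables $\xi_k-m_k$, couples $[\xi]$ with $\gamma_{\mathcal G}$.

The vector $U$ has independent increments, mean $[m]$ and variances $[v-V/2]$. Split each of its Poisson variables into independent Poisson variables of mean at most $1$, and apply Theorem 4. After adding $[G]$, this couples $U+[G]$ with $\gamma_{\mathcal G}$.

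In both applications the total variance is at most $NR^2$. So the probability of an error larger than $\ell$ is negligible, uniformly on $\Omega_0$. Integrate (11) and use the bound on $\mathbb P(\Omega_0^c)$ from Lemma 5. ∎

**Proposition 2.** *For every integer $\ell\ge1$, the chain can be coupled with a Brownian motion $W$ so that*
$$\mathbb P\Big(\max_{k\le n}|S_k-W(\sigma_k^2)|>K\ell\Big)\le K(1+\sigma_n^2)e^{-\ell/K}.$$

*Proof.* Let $G_k'$ be centered Gaussian variables, independent of each other and of everything above, with
$$\operatorname{Var}G_k'=V/2-\operatorname{Var}T_k^-\ge V/4.$$
Put $a_k=\mathbb ET_k^+=\mathbb ET_k^-$ and $\eta_k^\pm=T_k^\pm-a_k+G_k'$. By Lemma 4, each of the sequences $\eta^+$ and $\eta^-$ satisfies the hypothesis of Theorem 4 with $\tau=K$. Moreover,
$$\operatorname{Var}\eta_k^-=V/2,\qquad\sum_{i\le k}\operatorname{Var}\eta_i^+=\sigma_{t_k}^2.$$
Therefore
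$$\begin{aligned}
{[\xi]}&\approx U+[G]&&\text{by Lemma 6,}\\
&\approx U+[\eta^-]&&\text{by Theorem 4,}\\
&\approx U+[R\Pi^-]+[G'-a]&&\text{by (9) and a union bound,}\\
&\approx[R\Pi^+]+[G'-a]&&\text{by Lemma 5,}\\
&\approx[\eta^+]&&\text{by (9) and a union bound,}\\
&\approx\big(W(\sigma^2_{t_{j\ell}})\big)_{1\le j\le J}&&\text{by Theorem 4.}
\end{aligned}$$
Extend the resulting coupling to the whole chain and the whole Brownian path. If $J=0$, take any coupling.

It remains to treat the intermediate times. Every $i\le n$ lies between $t_{j\ell}$ and $t_{\min((j+1)\ell,N+1)}$ for some $0\le j\le J$. Throughout this interval, $|S_i-S_{t_{j\ell}}|$ is bounded by the sum of the at most $\ell$ corresponding variables $\xi_k^*$. By Lemma 2 and the Markov property, this sum exceeds $2C\sqrt V\ell$ with probability at most $2^\ell e^{-2\ell}$.

On the same interval, $|\sigma_i^2-\sigma^2_{t_{j\ell}}|\le K\ell$ by Lemma 1 and (3). By the reflection principle, $\max_i|W(\sigma_i^2)-W(\sigma^2_{t_{j\ell}})|$ exceeds $K\ell$ with probability at most $Ce^{-\ell}$. Sum over $j$ and recall that $N\le\sigma_n^2$. ∎

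## 5. Proof of the main theorems

The coupling in Proposition 2 depends on $\ell$. To remove this dependence we use two classical results.

- *Gaussian isoperimetry* [3]. If a Borel set has standard Gaussian measure $p$, then its closed Euclidean $r$-neighborhood has measure at least $\Phi(\Phi^{-1}(p)+r)$, where $\Phi$ is the normal distribution function.
- *Kantorovich duality* [22, Theorem 5.10]. For a continuous cost $c\ge0$ on a product of Polish spaces, the minimal expected cost over couplings of $\mu$ and $\gamma$ is attained. It equals the supremum of $\int\psi\,d\mu-\int\phi\,d\gamma$ over bounded continuous functions with $\psi(u)-\phi(u')\le c(u,u')$.

*Proof of Theorem 1.* We may assume $L=1$. Let $\mu$ and $\gamma$ be the laws on $\mathbb R^n$ of $(S_k)_{k\le n}$ and $(W(\sigma_k^2))_{k\le n}$. Put $\hat\sigma=\sigma_n+8$. By Lemma 1, $\sigma_k\le\hat\sigma$ for $k\le n$. Hence $\gamma$ is the image of a standard Gaussian law under a linear map of norm at most $\hat\sigma$ from the Euclidean norm to the supremum norm. Thus, for closed $A$,
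$$\gamma(A^1)\ge\Phi\big(\Phi^{-1}(\gamma(A))+1/\hat\sigma\big).\tag{12}$$

Let $0<p<1$, $q=\min(p,1-p)$ and $\epsilon=q/(3\hat\sigma)$. Suppose that $A$ is closed and $\mu(A)\ge p$. Proposition 2 gives $\gamma(A^r)\ge p-\epsilon$ for some $r\le K\log(\hat\sigma/q)$. The derivative of $\Phi^{-1}$ at $s$ is at most $\sqrt{\pi/2}/\min(s,1-s)$, so
$$\Phi^{-1}(p)-\Phi^{-1}(p-\epsilon)\le3\epsilon/q=1/\hat\sigma.$$
Applying (12) to $A^r$, we find an absolute constant $K_1$ such that
$$\mu(A)\ge p\ \Longrightarrow\ \gamma(A^{r(p)})\ge p,\qquad r(p)=K_1\log(\hat\sigma/q).\tag{13}$$

Take the cost $c(u,u')=\exp(|u-u'|_\infty/(2K_1))$, and let $\psi,\phi$ be as in the duality theorem. Consider their upper quantiles
$$\psi^*(p)=\sup\{t:\mu(\psi\ge t)\ge p\},\qquad\phi^*(p)=\sup\{t:\gamma(\phi\ge t)\ge p\}.$$
The closed set $A=\{\psi\ge\psi^*(p)\}$ has $\mu(A)\ge p$. On $A^{r(p)}$ we have $\phi\ge\psi^*(p)-(\hat\sigma/q)^{1/2}$. By (13), $\psi^*(p)-\phi^*(p)\le(\hat\sigma/q)^{1/2}$. Integration over $p$ yields
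$$\int\psi\,d\mu-\int\phi\,d\gamma\le3\hat\sigma^{1/2}.$$
So some coupling has expected cost at most $3\hat\sigma^{1/2}$. Since $(3\hat\sigma^{1/2})^{1/4}\le2+\sigma_n$, Jensen's inequality gives the required bound with $K=8K_1$. Finally, extend the coupling to the chain and the Brownian path. ∎

*Proof of Theorem 2.* Let $s_n=\max_{k\le n}\sigma_k^2$. By Lemma 1, $0\le s_n-\sigma_n^2\le52L_n^2$. The sequence
$$e_n=L_n\log(2+\sqrt{s_n}/L_n)+L_n\log\log(16+L_n)$$
is nondecreasing, tends to infinity, and is comparable to the error in (i). Divide time into the nonempty intervals $I_i=\{n:2^i\le e_n<2^{i+1}\}$.

We need the following bound for Brownian motion. It follows from the reflection principle after covering $[0,T]$ by intervals of length $L^2$:
$$\mathbb E\exp\Big(\frac1L\sup_{t\le T,\ |t-t'|\le128L^2}|W(t)-W(t')|\Big)\le C(1+T/L^2).\tag{14}$$

Fix $I_i=(a,b]$ and $x\in E_a$. Under $\mathbb P_x$, the chain on $[a,b]$ with recentered observables is $L_b$-admissible. For $a<k\le b$, Lemma 1 gives
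$$|\mathbb E_xS_{a,k}|\le2L_b,\qquad|\operatorname{Var}_xS_{a,k}-(s_k-s_a)|\le128L_b^2.$$
Combine Theorem 1 with (14) and the Cauchy–Schwarz inequality. This gives a coupling under $\mathbb P_x$ with a Brownian motion $W_i$ on $[0,s_b-s_a]$ such that
$$\mathbb E_xe^{\Delta_i/(KL_b)}\le K(2+\sqrt{s_b}/L_b)^2,\qquad\Delta_i=\max_{a<k\le b}|S_{a,k}-W_i(s_k-s_a)|.\tag{15}$$
The cost in (15) is a continuous function of $(S_{a,k})_k$ and $W_i$. Optimal couplings for a continuous nonnegative cost can be chosen measurably in the marginals [22, Corollary 5.22]. So we may assume that the coupling depends measurably on $x$.

Given the whole chain, draw the paths $W_i$ independently, each from its conditional law given $X_a$ and $(S_{a,k})_{a<k\le b}$. Conditionally on the chain up to time $a$ and on the earlier paths, $W_i$ has the Wiener law. The $W_i$ are therefore independent, and their concatenation is a Brownian motion $W$.

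By (15) and the Borel–Cantelli lemma, almost surely
$$\Delta_i=O\big(L_b\log(2+\sqrt{s_b}/L_b)+L_b\log i\big).$$
For large $i$ we have $\log i\le\log\log_2e_b=O(e_b/L_b)$. Hence $\Delta_i=O(e_b)=O(2^i)$. Summing the geometric series gives $S_n-W(s_n)=O(e_n)$. In the same way, (14) and the Borel–Cantelli lemma give
$$\max_{n\in I_i}|W(s_n)-W(\sigma_n^2)|=O(2^i).$$
This proves (i).

Under the hypothesis of (ii), the first error term in (i) is $O(\sigma_n)$ and the second is $o(\sigma_n\sqrt{\log\log\sigma_n})$. Lemma 1 also gives $|\sigma_{n+1}^2-\sigma_n^2|\le53L_{n+1}^2$, so $\sigma_{n+1}/\sigma_n\to1$. The LIL for Brownian motion holds along every sequence of times that tends to infinity with consecutive ratios tending to $1$. This proves (2). ∎

*Proof of Corollary 1.* Let $|f_k|\le M$, and take $L_n=2M/\alpha_n^*$ as in Section 2.2. We have $\sigma_n\le Mn$, and Dobrushin's variance bound (see [20]) states that
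$$\sigma_n^2\ge\frac{\alpha_n^*}4\sum_{k\le n}\operatorname{Var}f_k(X_k).$$
If $n\alpha_n^*\to\infty$, then $\sigma_n\to\infty$ and $L_n=O(n)$. So the error in Theorem 2(i) is $O(L_n\log n)$. Moreover, $L_n^2\sigma_n^{-2}\log\log\sigma_n$ is bounded by a constant multiple of $\log\log n/(n(\alpha_n^*)^3)$. The second assertion thus follows from Theorem 2(ii). ∎

## Appendix A. Verification of sharpness

Let $X_0$ be uniform on $\{-1,1\}$, and let $X_k=\varepsilon_kX_{k-1}$, where the $\varepsilon_k$ are independent signs with means $r_k$. Then $\alpha_k=1-|r_k|$, and $\mathbb E[X_iX_j]=r_{i+1}\cdots r_j$ for $i<j$.

### A.1. Sharpness of the error term

*Proof of Theorem 3(i).* We argue as in the Erdős–Rényi law [7]. Take $r_k=1-k^{-a}$, and fix $0<\kappa<(1-a)/40$. For large $n$, place in $[n,2n]$ a row of $J=\lfloor n/m\rfloor$ intervals of length $m=\lceil\kappa n^a\log n\rceil$.

All correlations are nonnegative, and within $[n,2n]$ those at lags up to $n^a$ are at least $1/4$. So $\sigma_k^2$ increases by at least $mn^a/8$ across each interval. The corresponding increments of $W$ are independent. Outside an event of probability at most $\exp(-J^{1/3})$, one of them exceeds
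$$(mn^a\log J/8)^{1/2}>2m.$$
The increment of $S$ on that interval is at most $m$. Hence $|S_k-W(\sigma_k^2)|\ge m/2$ at one of its endpoints. The Borel–Cantelli lemma completes the proof. ∎

### A.2. Sharpness of the condition for the LIL

*Proof of Theorem 3(ii).* We combine the persistent and alternating regimes of Bernstein's example (see [20]) with the idea of Marcinkiewicz and Zygmund [15].

Fix a large $B$, and put $D_i=\lceil B\log(i+1)\rceil$. Stage $i\ge1$ consists of runs of length $h=2^i$: first $D_i$ *persistent* runs, then $D_ih^2$ *alternating* runs. At the first step of each run take $r_k=0$. At the other steps take $r_k=\pm(1-1/(50h))$, with the plus sign in persistent runs and the minus sign in alternating runs. The sums over different runs are independent and symmetric.

For $n$ in stage $i\ge2$ we have $n\ge D_{i-1}8^{i-1}$ and $\alpha_n^*\ge2^{-i}/50$, while $\log\log n\sim\log i$. Thus
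$$\liminf_{n\to\infty} n(\alpha_n^*)^3/\log\log n\ge10^{-6}B,$$
which is at least $A$ for large $B$.

The sum $\xi$ over a persistent run satisfies $|\xi|\le h$, with equality with probability at least $0.99$. Its fourth cumulant is therefore at most $-1.9h^4$. When $|u|h$ is below an absolute constant,
$$\log\mathbb Ee^{u\xi}\le\tfrac12u^2\mathbb E\xi^2-\tfrac1{20}(uh)^4.$$
For an alternating run, $|\xi|$ is at most one plus the number of failures to alternate. Hence $\mathbb Ee^{|\xi|}\le C$, and for $|u|\le1/2$,
$$\log\mathbb Ee^{u\xi}\le\tfrac12u^2\mathbb E\xi^2+Cu^4.$$
These descriptions also show that $\sigma_n^2\asymp B4^i\log i$ in stage $i\ge2$, with absolute constants.

Let $n$ be the end of a run in stage $i$, and take $u=\sqrt{2\log i}/\sigma_n\asymp B^{-1/2}2^{-i}$. For large $B$, the two bounds apply to all runs up to time $n$. Keeping only the gain from the persistent runs of stage $i-1$, we obtain
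$$\log\mathbb Ee^{uS_n}\le\log i-\tfrac1{20}D_{i-1}(u2^{i-1})^4+CD_i4^iu^4\le(1-4\epsilon)\log i$$
for all large $i$, where $\epsilon=\epsilon(B)\in(0,1)$. Doob's inequality, with $k$ ranging over the ends of runs, gives
$$\mathbb P\Big(\max_{k\le n}S_k\ge(1-\epsilon)\sigma_n\sqrt{2\log i}\Big)\le i^{-1-2\epsilon}.$$

A single run has length $2^i=o(\sigma_n)$. So we can choose ends of runs $n_1<n_2<\cdots$, boundedly many in each stage, with $\sigma_{n_{j+1}}\le(1+\epsilon)\sigma_{n_j}$ for large $j$. For the same reason, fluctuations inside a run do not affect the upper limit in (2). Since $\log\log\sigma_n\sim\log i$, the Borel–Cantelli lemma along $(n_j)$ shows that this upper limit is at most $(1-\epsilon)(1+\epsilon)<1$. ∎
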